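\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sR}{{\sf R}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\title{Braneworld Kaluza-Klein Corrections with an Excited Graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known effective actions for the Randall-Sundrum two-brane system
assume that the Kaluza-Klein (KK) gravitons are unexcited. We derive an
action for the metric, the radion and a KK wave of finite energy density,
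to any order in the bulk curvature length $\ell$ and with no free
coefficient. The wave contributes at leading order, as dust with a
radion-dependent mass. We prove that, away from a discrete set of resonant
brane separations, solutions of this action are approximated to any
prescribed power of $\ell$ by exact 5-dimensional solutions. No symmetry,
analyticity or smallness of the 4-dimensional fields is required. The
limiting brane geometry violates the trace condition from which KK
corrections were previously deduced.
\end{abstract}

\maketitle

\section{Introduction}

String theory needs extra dimensions. One way to reconcile them with
experience is to confine matter to a brane and let gravity propagate in the
bulk, as in the two-brane model of Randall and Sundrum~\cite{RS}. To
confront this model with cosmology, one wants a 4-dimensional action which
retains the effects of the KK gravitons.

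At lowest order in the bulk curvature length $\ell$, the answer is a
scalar-tensor theory~\cite{low}. Kanno and Soda~\cite{KS} obtained
four-derivative corrections, containing free constants, by requiring the
projected Weyl tensor~\cite{SMS} to be traceless. Later work explained the
conformal symmetry~\cite{MT}, resummed the velocity dependence for close
branes~\cite{dRW}, and computed the four-derivative radion action for
distant branes~\cite{Csaki}. These theories have only the metric and the
radion as gravitational fields, so they presuppose that the KK gravitons are
in their ground state.

A low energy density does not guarantee this. A KK wave of amplitude
$O(\ell)$ has energy density $O(1)$, which dominates all the derivative
corrections. Minamitsuji, Sasaki and Langlois~\cite{MSL} found, in second
order perturbation theory, that such waves act on a single brane as dust.
For two scalar fields in flat space, Reall and Warnick~\cite{RW} proved that
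the effective equations must be modified when the heavy field carries finite
energy. For massless gravitational waves, the analogous backreaction is
classical~\cite{HF} and has been established rigorously in several
settings~\cite{HLT}. We know of no corresponding action or theorem for the
two-brane system.

This paper provides both. We obtain the action (\ref{Seff}), which contains
the gradient expansion as the case of vanishing wave amplitude, and prove in
Theorem~\ref{main} that it describes exact 5-dimensional solutions.

In sec.~II, we put the 5-dimensional action in a convenient form and recover
the known lowest order theory. In sec.~III, we derive the new effective
action. In sec.~IV, we construct the exact solutions. The last section
summarizes the results and their limitations. We set $8\pi G_4=1$ in the
Einstein frame.

\section{Variational Approach}

We consider vacuum $Z_2$ branes bounding the bulk $M\times[0,1]$. The
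positive tension brane is at $u=1$ and the negative one at $u=0$. A prime on
a field denotes $\partial_u$, and $\langle\cdot\rangle=\int_0^1du$. The
field equations and the junction conditions are
\begin{equation}
\cE_{AB}\equiv R_{AB}-\tfrac12RG_{AB}-6\ell^{-2}G_{AB}=0,\qquad
K_{\mu\nu}=\ell^{-1}f'\gamma_{\mu\nu}\quad(u=0,1).
\label{5D}
\end{equation}
Here $\gamma$ is the induced metric, the normal points toward increasing
$u$, and $f=u+\ell^2\int_0^uv$, where $v(u)$ is linear with $v(1)=\lambda/6$
and $v(0)=-\beta\lambda/6$. The constants $\lambda,\beta$ are the detuning
parameters of Ref.~\cite{KS}. The low energy limit is $\ell\to0$ at fixed
4-dimensional scales, with the brane separation proportional to $\ell$.

Write the metric as
\begin{equation}
G=\rho\,g_{\mu\nu}(dx^\mu+B^\mu du)(dx^\nu+B^\nu du)
+\frac{\ell^2du^2}{4\rho^2}.
\label{metric}
\end{equation}
Where $B=0$, we have $K^\mu{}_\nu=(\rho'\delta^\mu_\nu+\rho\,
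\Omega^\mu{}_\nu)/\ell$ with $\Omega=g^{-1}g'$. The junction conditions
therefore follow from the linear conditions
\begin{equation}
g'_{\mu\nu}=0,\qquad \rho'=f',\qquad B^\mu=0\qquad(u=0,1).
\label{bc}
\end{equation}

Until sec.~IV we take $B=0$ and $\rho=\phi(x)+f(u)$, which extends the radion
ansatz of Refs.~\cite{CGR} to an arbitrary $g_{\mu\nu}(x,u)$. Including the
Gibbons-Hawking and tension terms, the action is
\[
S=\frac1\ell\int\!\sqrt{-G}\,\Big[R(\gamma)+\frac{12}{\ell^2}+K^2
-K_{\mu\nu}K^{\mu\nu}\Big]
-\frac6{\ell^2}\Big[f'\!\int\!\sqrt{-\gamma}\,\Big]_{u=0}^{u=1}.
\]
With $U=6(\rho^2v'+2\rho v+\ell^2\rho v^2)$, we have the identity
\[
\sqrt{-g}\,\big[12\rho(1+\rho'^2)+6\rho^2\rho'\,\tr\Omega\big]
=12(\rho^2\rho'\sqrt{-g})'-2\ell^2U\sqrt{-g}.
\]
The total derivative cancels the tension terms, and we get exactly
\begin{equation}
S=\frac12\int_0^1\!du\!\int\!d^4x\sqrt{-g}\,\Big[R(g)
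-\frac{3(\nabla\phi)^2}{2\rho^2}-2U
+\frac{\rho^3}{\ell^2}\big((\tr\Omega)^2-\tr\Omega^2\big)\Big].
\label{exact}
\end{equation}
Its natural boundary condition is $g'=0$. Its Euler-Lagrange expressions are
\begin{equation}
e^{\mu\nu}=-\tfrac12\rho^2\sqrt{-g}\,\cE^{\mu\nu},\qquad
e_\phi=\big\langle\sqrt{-g}\,(\cE^u{}_u-\tfrac12\rho\,
g_{\mu\nu}\cE^{\mu\nu})\big\rangle .
\label{EL}
\end{equation}
Invariance under $u$-independent diffeomorphisms gives
\begin{equation}
\big\langle2\partial_\mu(e^{\mu\lambda}g_{\lambda\nu})
-e^{\mu\lambda}\partial_\nu g_{\mu\lambda}\big\rangle
=e_\phi\,\partial_\nu\phi .
\label{Noether}
\end{equation}
We shall recover the remaining Einstein equations from the Bianchi identity.
For this we record the divergence of a symmetric tensor when $B=0$, with $D$
the connection of $\gamma=\rho g$:
\begin{eqnarray}
\nabla_AT^{A\mu}&=&\rho D_\nu\frac{T^{\nu\mu}}{\rho}+T^u{}_uD^\mu\ln\rho
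+\frac{\rho}{\sqrt{-\gamma}}\Big(\frac{\sqrt{-\gamma}\,T^{u\mu}}{\rho}\Big)'
+\gamma^{\mu\lambda}\gamma'_{\lambda\nu}T^{u\nu},\label{div1}\\
G_{uu}\nabla_AT^{Au}&=&\frac{(\sqrt{-\gamma}\,T^u{}_u)'}{\sqrt{-\gamma}}
-\frac12\gamma'_{\mu\nu}T^{\mu\nu}
+\frac{\ell^2}{4}\rho D_\nu\frac{T^{u\nu}}{\rho^3}.\label{div2}
\end{eqnarray}

Let us first take $g$ independent of $u$, put $\phi=\sinh^2\chi$ and let
$\ell\to0$. Then (\ref{exact}) becomes
\begin{equation}
S_{\rm ST}=\int\!\sqrt{-g}\,\big[\tfrac12R-3(\nabla\chi)^2-{\cal V}\big],
\qquad {\cal V}=\lambda(1+\phi)^2+\beta\lambda\phi^2 .
\label{ST}
\end{equation}
In terms of $\gamma_+=(1+\phi)g$ and $\Psi=1/(1+\phi)$, this is the known
action~\cite{low,KS}.

The $u$-dependence is described by the KK modes. With $r=u+\phi$, define
\begin{equation}
\cL_d=4r^3\partial_u^2+4d\,r^2\partial_u,\qquad \cL=\cL_3 .
\end{equation}
The Neumann eigenvalues of $-\cL$ are $0=m_0^2<m_1^2<\cdots$, and the KK
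masses are $m_j(\phi)/\ell$. We fix a level $n\ge1$, write $m=m_n$, and let
$\psi(u;\phi)$ be its eigenfunction, with $\langle\psi^2\rangle=1$ and
$\langle\psi\rangle=0$. We call $\phi$ {\it nonresonant to order $p_*$} if
\begin{equation}
m_j(\phi)\neq p\,m(\phi)\qquad\mbox{for all } j\ge1,\quad 2\le p\le p_* .
\label{nonres}
\end{equation}

This condition excludes only a discrete set. Indeed, put $z=r^{-1/2}$. The
function $z^{-3/2}\partial_z\psi$ is a Dirichlet eigenfunction of
$-\partial_z^2+3/(4z^2)$, on an interval of length
$z_0\le\frac12\phi^{-3/2}$. The min-max principle gives
\[
\tfrac34\phi\le m_j^2-(j\pi/z_0)^2\le\tfrac34(1+\phi)\qquad(j\ge1).
\]
It follows that $m_{pn}<p\,m<m_{pn+1}$ for $2\le p\le p_*$ whenever
$\phi^2\ge\max(1,p_*/50)$. The $m_j$ are analytic in $\phi$, and only
finitely many of them matter on a compact interval. Hence each compact
interval of $\phi>0$ contains finitely many resonant values.

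\section{KK corrections}

Now we excite the $n$th graviton. Following Whitham~\cite{Whitham}, we let
the fields depend on an angle $\alpha$, which is set equal to
$\theta(x)/\ell$ at the end. In (\ref{exact}) we replace $\partial_\mu$ by
$\partial_\mu+\ell^{-1}k_\mu\partial_\alpha$, where
$k_\mu=\partial_\mu\theta$ is timelike, and average over $\alpha$. The
Euler-Lagrange expressions of the averaged action are (\ref{EL}) with the
same replacement. We decompose the fields as
\begin{equation}
g=\bar g(x)+\ell H+\ell^2w(x,u,\alpha),\qquad
\phi=\bar\phi(x)+\ell^2w_\phi(x,\alpha),\qquad
H_{\mu\nu}=2\psi(u;\bar\phi)\,{\rm Re}\,(A_{\mu\nu}(x)e^{i\alpha}).
\label{decomp}
\end{equation}
The complex amplitude $A$ is $\bar g$-traceless and transverse to $k$, or TT
for short. We call $(\bar g,\bar\phi,\theta,A)$ the light fields. The heavy
fields $(w,w_\phi)$ have zero mean over $(u,\alpha)$, satisfy $w'=0$ on the
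branes, and have no TT component along $\psi e^{\pm i\alpha}$. We also impose
the gauge condition $k^\mu\langle w_{\mu\nu}\rangle=0$.

The heavy fields can be eliminated locally. Put $\omega^2=-k^2$ and use the
rest frame of $k$. For the harmonic $e^{ip\alpha}$, the leading quadratic
part of (\ref{exact}) is proportional to
\begin{equation}
\hat w_{ij}(p^2\omega^2+\cL)\hat w_{ij}
-\tfrac23w_{ii}(p^2\omega^2+\cL)w_{jj}
-2w_{0i}\cL w_{0i}+2w_{00}\cL w_{jj},
\label{quad}
\end{equation}
where $\hat w_{ij}$ is the traceless part. The radion adds a multiple of
$p^2\omega^2w_\phi^2$ and does not mix with $w$.

On a mode $j\ge1$, the form (\ref{quad}) is degenerate only if
$p^2\omega^2=m_j^2$, and then only in $\hat w_{ij}$. On the mode $j=0$, the
gauge condition removes $w_{00}$ and $w_{0i}$, and the rest is nondegenerate
for $p\neq0$. So, for $\omega$ near $m$ and $\bar\phi$ nonresonant, the
operator is invertible on heavy fields with $|p|\le p_*$. Its inverse depends
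smoothly on $\bar\phi$ and $k$, and contains no $x$-derivatives. The heavy
equations therefore determine $(w,w_\phi)$ order by order in $\ell$, as local
expressions in the light fields. Each factor $e^{\pm i\alpha}$ comes with a
factor $\ell A$, so the terms of order $\ell^j$ in (\ref{decomp}) have
$|p|\le j$.

Substituting this solution into the averaged action defines $S_{\rm eff}$.
The heavy fields first contribute at order $\ell^2$, because the operator in
(\ref{quad}) maps $H$ to a multiple of $H$. Odd powers of $H$ average to
zero, and through order $\ell$ its quadratic Lagrangian is
$-\frac18[\ell^2(\nabla H)^2+4r^3H'^2]$. Thus, dropping bars, we obtain
\begin{equation}
S_{\rm eff}=S_{\rm ST}-\frac12\int\!\sqrt{-g}\,\Big[
\varrho\,\big((\nabla\theta)^2+m^2(\phi)\big)
+\ell\,{\rm Im}\,(A^{*\mu\nu}k^\lambda\nabla_\lambda A_{\mu\nu})\Big]
+\sum_{j\ge2}\ell^jS_j ,
\label{Seff}
\end{equation}
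where $\varrho=\frac12A^*_{\mu\nu}A^{\mu\nu}\ge0$. Every $S_j$ is local and
is fixed by the recursion above. For $A=0$, the series reduces to a gradient
expansion for the metric and the radion alone.

We use the freedom to move a phase between $\theta$ and $A$ to impose
$k^2=-m^2$ exactly. With $\Pi$ the TT projector, the leading equations are
\begin{equation}
\begin{gathered}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=6\nabla_\mu\chi\nabla_\nu\chi
-\big(3(\nabla\chi)^2+{\cal V}\big)g_{\mu\nu}+\varrho\,k_\mu k_\nu,\qquad
6\Box\chi=\partial_\chi{\cal V}+\tfrac12\varrho\,\partial_\chi m^2,\\
k^2=-m^2,\qquad \Pi\,(2k^\lambda\nabla_\lambda A+A\,\Box\theta)=0 .
\end{gathered}
\label{lead}
\end{equation}
The last equation implies $\nabla_\mu(\varrho k^\mu)=0$. So the wave is
irrotational dust of energy density $\varrho m^2$, whose particle mass
depends on the radion.

It is instructive to compute the curvature of the brane metric
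$\gamma_+=(1+\phi)g$. Equations (\ref{lead}) give
$(1+\phi)(R[\gamma_+]-4\lambda)=\varrho\,(m^2-\phi\,\partial_\phi m^2)$.
The eigenvalue $m^2$ is homogeneous of degree one in the endpoints
$r_-=\phi$ and $r_+=1+\phi$, and $\partial m^2/\partial r_+=-m^2\psi(1)^2$.
Hence
\begin{equation}
R[\gamma_+]=4\lambda-\frac{\varrho\,m^2\psi(1)^2}{1+\phi}.
\label{trace}
\end{equation}
As a check, averaging the Gauss constraint $R=4\lambda+O(\ell^2)$ over the
oscillating brane metric gives the same formula. Since $\psi(1)\neq0$, the
condition $R=4\lambda$ used in Ref.~\cite{KS} fails for the averaged geometry
wherever $A\ne0$.

We say that power series for the light fields are a {\it solution of order
$K$} on a set if $k^2=-m^2$ holds everywhere and, on that set,
$\delta S_{\rm eff}/\delta\bar g$, $\delta S_{\rm eff}/\delta\bar\phi$ and
$\ell^{-1}\delta S_{\rm eff}/\delta A$ are $O(\ell^{K+1})$. Truncating the
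light fields and (\ref{decomp}) after order $\ell^{K+2}$ then gives a metric
$G_*$ which obeys (\ref{bc}) exactly. This needs $p_*\ge K+2$.

\begin{lemma}\label{approx}
For a solution of order $K$, the orthonormal components of
$\cE_*=\cE[G_*]$, as functions of $(x,u,\alpha)$, are $O(\ell^{K+1})$ on that
set, with all derivatives.
\end{lemma}

\pf The heavy equations leave three parts of $(e^{\mu\nu},e_\phi)$: the mean
over $(u,\alpha)$, the TT component along $\psi e^{\pm i\alpha}$, and a part
$k^{(\mu}\Xi^{\nu)}$ with $\Xi$ independent of $u$ and of zero
$\alpha$-mean. The second is proportional to
$\ell^{-1}\delta S_{\rm eff}/\delta A$. The first equals the variations with
respect to $\bar g,\bar\phi$, up to $O(\ell)$ times the other two. In
(\ref{Noether}), the only term with a factor $\ell^{-1}$ is
$\ell^{-1}k_\mu\partial_\alpha(k^{(\mu}\Xi^{\nu)})$. As $k^2\ne0$, $\Xi$ is
one order smaller than the other parts. Thus $\cE^{\mu\nu}$ and $e_\phi$ are
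$O(\ell^{K+1})$.

Now apply (\ref{div1}) and (\ref{div2}) to $T=\cE$, whose divergence
vanishes. On the branes $\cE^{u\mu}=0$, by (\ref{bc}) and the Codazzi
equation. Let $\cE^u{}_u$ and $\ell\cE^{u\mu}$ start at orders $\ell^a$ and
$\ell^b$. An $x$-derivative costs $\ell^{-1}$, but $D\ln\rho=O(1)$.
Integrating (\ref{div1}) from $u=0$ gives $b\ge\min(K+1,a+1)$. Integrating
(\ref{div2}), with the constant fixed by $e_\phi$, gives
$a\ge\min(K+1,b)$. Hence $a,b\ge K+1$. The truncation changes $\cE$ only by
$O(\ell^{K+1})$.\epf

\section{Exact solutions}

We now show that exact solutions lie close to $G_*$. Let
$(g_0,\phi_0,\theta_0,A_0)$ be a smooth solution of (\ref{lead}), with
$\phi_0>0$ nonresonant, on $M=[t_0,T]\times\Sigma$, where $\Sigma$ is closed
and connected. We take $t=\theta_0$ and $\partial_t$ normal to the slices, so
that $g_0=-dt^2/m^2+\hat g(t)$. Fix $t_1\in(t_0,T)$ and a compact set
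$\cD\subset M$ which contains its causal past. We assume one of the
following.
\begin{itemize}
\item[(a)] $\cD=M$, and $g_0$ has no nonzero conformal Killing vector on any
slab $(t',t'')\times\Sigma$ with $t''\le t_1$.
\item[(b)] $\cD$ does not contain the whole slice $t=t_0$.
\end{itemize}
In case (b), every slab contains a ball $O$ disjoint from $\cD$. In case (a),
put $O=\emptyset$. ``Near $\cD$'' means on an $\ell$-independent neighborhood
which also contains its past.

Constants $C$ do not depend on $\ell$, and exponents $c$ depend only on the
Sobolev index $q$. We write $\|\cdot\|$ for the $L^2$ norm on a time slice
and $\|\cdot\|_q$ for the spacetime $H^q$ norm. Let
$L=-\partial_t^2+m^{-2}\Delta_{\hat g}$. For any function $\vartheta$ on $M$,
the elliptic estimate on $\Sigma$ and a commutation give
\begin{equation}
\|\nabla^{\le2}\vartheta\|\le C\big(\|L\vartheta\|
+\|\nabla^{\le1}\partial_t\vartheta\|+\|\vartheta\|\big),\qquad
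\|\partial_tL\vartheta\|\le\|L\partial_t\vartheta\|
+C\|\nabla^{\le2}\vartheta\| .
\label{gain}
\end{equation}

\medskip\noindent{\bf Conserved sources.}
We never solve the constraints on an initial slice. Instead we regard the
error as fictitious matter and switch it off while keeping it conserved. This
needs a right inverse of the divergence, of a kind familiar from
Refs.~\cite{div}.

\begin{lemma}\label{inv4}
Let $\gamma$ be a smooth metric on $W=[t',t'']\times\Sigma$. Let $O\subset W$
be a ball, or be empty if $\gamma$ has no nonzero Killing vector in the
interior of $W$. There is a linear map $\sR$ from vectors to symmetric
tensors, both supported in $W$, which is bounded $H^j\to H^{j+1}$ for all
$j\ge0$ and satisfies $D_\mu(\sR y)^{\mu\nu}=y^\nu$ outside $O$.
\end{lemma}

\pf On a convex coordinate domain, the Bogovskii operator ${\sf B}$ gains one
derivative, keeps supports in the closed domain, and satisfies
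$\partial_\mu{\sf B}^\mu y=y-b_0\int y$ for a fixed bump function
$b_0$~\cite{CM}. Put $T^{\mu\nu}={\sf B}^\mu y^\nu$ and
$C^{\lambda\mu\nu}={\sf B}^\lambda T^{[\mu\nu]}$. The symmetric tensor
$T^{(\mu\nu)}+\partial_\lambda(C^{\mu\lambda\nu}+C^{\nu\lambda\mu})$ has flat
divergence $y^\nu$, up to a smooth finite rank error. A partition of unity on
$\Sigma$ then gives $\sR_0$ with $D\cdot\sR_0=1-{\sf K}$, where $\sR_0$ and
${\sf K}$ gain one derivative. So $1-{\sf K}$ is Fredholm on $L^2$.

The fields $D\cdot\tau+\epsilon$, with $\tau$ and $\epsilon$ smooth and
compactly supported inside $W$ and $O$ respectively, are dense in $L^2$.
Indeed, a field orthogonal to them is a weak, hence smooth, Killing vector
vanishing on $O$, and so is zero. Finitely many of them therefore complement
the range of $1-{\sf K}$. Write
$y=(1-{\sf K})\tilde y+\sum c_i(D\cdot\tau_i+\epsilon_i)$, with $\tilde y$
and $c_i$ bounded and linear in $y$, and set
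$\sR y=\sR_0\tilde y+\sum c_i\tau_i$. The same equation bounds $\tilde y$ in
$H^j$ by induction.\epf

\begin{lemma}\label{formal}
For every $K\le p_*-2$, the given solution extends to a solution of order $K$
near $\cD\cap\{t\ge t'\}$, for some $t'<t_1$.
\end{lemma}

\pf We always determine $\theta$ from $k^2=-m^2$. Suppose that we have a
solution of order $j-1$ near $\cD\cap\{t\ge t'\}$. The corrections
$z=(g_j,\phi_j)$, $\theta_j$, $A_j$ of order $\ell^j$ obey the linearization
of (\ref{lead}) with sources. In de Donder gauge it has the form
\[
Lz=O(z,\nabla z,\nabla\theta_j,A_j),\qquad \partial_t\theta_j=O(z),\qquad
\partial_tA_j=O(z,\nabla z,\nabla\theta_j,\nabla^2\theta_j,A_j),
\]
where the right sides are linear with smooth coefficients. The first two
equations express $L\partial_t\theta_j$ through the arguments of the first.
By (\ref{gain}) and its derivatives, the energy estimates close with
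$z\in H^{q+1}$, $\theta_j\in H^{q+2}$ and $A_j\in H^q$. This is the usual
count for Einstein-dust~\cite{CB}, and Picard iteration gives smooth
solutions on all of $M$.

First solve all equations except Einstein's, with $g_j=0$. Let $E^{\mu\nu}$
be the remaining error at order $\ell^j$. The $\alpha$-average of
(\ref{Noether}) shows that $\nabla_\mu E^{\mu\nu}=0$ near
$\cD\cap\{t\ge t'\}$. Take $t''\in(t',t_1)$. Let $\xi(t)$ equal $1$ for
$t\le t'$ and $0$ for $t\ge t''$, and let $\zeta$ be a cutoff equal to $1$
near $\cD$. The source $\zeta(1-\xi)E+\sR(\zeta E\cdot d\xi)$ vanishes for
$t\le t'$, is conserved near $\cD$, and equals $E$ there for $t\ge t''$.

Cancel this source by solving the full linear system with zero data in the
past. The de Donder vector obeys a homogeneous wave equation near $\cD$, so
it vanishes there. We have reached order $j$ for $t\ge t''$.\epf

Fix such a solution and a slab $W=[t',t'']\times\Sigma$ with $t''<t_1$.
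Lemma~\ref{approx} gives $\cE_*=O(\ell^{K+1})$ near $\cD\cap\{t\ge t'\}$.
Applied with $K=0$, it gives $\cE_*=O(\ell)$ everywhere. From now on
$\alpha=\theta/\ell$.

\begin{lemma}\label{inv5}
For small $\ell$ there is a linear map ${\cal R}$ from vectors to symmetric
tensors, both supported in $W\times[0,1]$, such that $({\cal R}y)^{u\mu}=0$,
$\|{\cal R}y\|_q\le C\ell^{-c}\|y\|_q$, and the $G_*$-divergence of
${\cal R}y$ is $y$ outside $O\times[0,1]$.
\end{lemma}

\pf Let $\sR_i$ be the map of Lemma~\ref{inv4} for
$\gamma_i=(u_i+\phi_0)g_0$. The connections of $\gamma_*(u)$ and $\gamma_i$
differ by a bounded tensor $\Gamma$. It is the sum of a term proportional to
$e^{\pm i\alpha}$, which tends weakly to zero, and a term
$O(|u-u_i|+\ell)$. As $\sR_i$ is compact on $L^2$, the norm of
$\sR_i\Gamma\sR_i$ is small when $\ell$ and $|u-u_i|$ are small. Then
$\|(\Gamma\sR_i)^2\|\le\frac12$, so $1+\Gamma\sR_i$ has a uniformly bounded
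inverse on $L^2$.

Combining the maps $\sR_i(1+\Gamma\sR_i)^{-1}$ with a partition of unity in
$u$ gives a right inverse $\sR(u)$ for $\gamma_*(u)$ outside $O$, uniformly
bounded on $L^2$. Since $\sR_i$ gains a derivative, induction bounds $\sR(u)$
and its $u$-derivatives from $H^j$ to $H^{j+1}$ by powers of $\ell^{-1}$.

With $T^{u\mu}=0$, solve (\ref{div1}) by
$T^{\mu\nu}=\rho\,\sR(u)[(y-T^u{}_uD\ln\rho)/\rho]^{\mu\nu}$. Then
(\ref{div2}) is a linear ordinary differential equation in $u$ for
$T^u{}_u\in L^2(W)$, with a uniformly bounded coefficient. Solve it with
$T^u{}_u(0)=0$. Higher derivatives follow by induction, again because
$\sR(u)$ gains a derivative.\epf

\noindent{\bf Wave gauge.}
We now allow general $\rho$ and $B$ in (\ref{metric}). Our variables are
$Z=(g,\rho,b)$ with $b=2\rho^3B/\ell$, and we write $V=Z-Z_*=(h,\sigma,b)$.
By (\ref{bc}), $h$ and $\sigma$ obey Neumann conditions and $b$ obeys a
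Dirichlet condition. Let $\bn$ be the connection of $\bar g$, extended
trivially in $u$, and put $r=u+\bar\phi$. Define
\begin{equation}
F^A[G]=G^{CD}(\Gamma^A_{CD}-\bar\Gamma^A_{CD})
+12\ell^{-2}\rho f'\delta^A_u,\qquad
\cG^{AB}(Y)=\rho^{-1}\big(\nabla^{(A}Y^{B)}
-\tfrac12G^{AB}\nabla_CY^C\big).
\end{equation}
On the branes (\ref{bc}) gives $\Box_Gu=12\rho f'/\ell^2$, so $F^u=0$ there.
As in the usual wave gauge, there is a pointwise invertible matrix
${\sf M}(Z)$ such that
\[
\cN(Z)\equiv{\sf M}\,\big(\cE-\cG(\rho F)\big)
=\sa^{AB}\bn_A\bn_BZ+\mbox{lower order},\qquad \sa^{AB}=\rho\,G^{AB}.
\]

Let us linearize $\cN$ about a flat-brane background, with $f=u$, $b=0$,
$\rho=r$, and $g$ and $\bar\phi$ constant. Here $F=0$ and $G=r\eta_{AB}$ in a
coordinate $y$ with $\partial_y=2\ell^{-1}r^{3/2}\partial_u$. Put
$\kappa=\sqrt r/\ell$, so that $\partial_y\kappa=\kappa^2$. Writing
$\delta G=r\fh$, we have
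\[
\fh_{\mu\nu}=h_{\mu\nu}+\frac\sigma r\eta_{\mu\nu},\quad
\fh_{yy}=-\frac{2\sigma}r,\quad \fh_{\mu y}=\frac{b_\mu}{r^{3/2}},\quad
F_A=\partial^B\fh_{AB}-\tfrac12\partial_A\fh^B{}_B+3\kappa\fh_{Ay}.
\]
The last expression is the 't~Hooft-Feynman gauge function of
Ref.~\cite{Lim}. The conformal transformation law of the Ricci tensor gives
\[
\delta(R_{AB}+4\ell^{-2}G_{AB})-r^{-1}\nabla_{(A}(rF_{B)})
=-\tfrac12(\partial^C\partial_C+3\kappa\partial_y)\fh_{AB}
-3\kappa^2\delta^y_{(A}\fh_{B)y}+\kappa^2\fh_{yy}\eta_{AB}.
\]
In terms of $V$ this is diagonal. On {\it every} such background,
\begin{equation}
D\cN=g^{\mu\nu}\partial_\mu\partial_\nu+\ell^{-2}\cL_d,\qquad
d=3,1,0\ \mbox{ on }\ h,\sigma,b .
\label{diag}
\end{equation}

A perturbation of the light fields shifts the phase of the wave, and a shift
$\vartheta$ changes $Z_*$ by $\vartheta X$, where
$X=\ell^{-1}\partial_\alpha Z_*$. We must track this shift. In the rest of
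this section, $\langle\sigma\rangle$ denotes the normalized average with
weight $r^{-2}$, and $V_0=(\langle h\rangle,\langle\sigma\rangle,0)$. Let
$\Lambda=(1-\ell^2\Delta_{\hat g(t_0)})^{-1}$. Define a linear functional
$\vartheta[V]$ by
\begin{equation}
\partial_t\vartheta=\Lambda\,s(V-\vartheta X),\qquad
s(V)=\frac{\langle\sigma\rangle\,\partial_\phi m^2
-k^\mu k^\nu\langle h_{\mu\nu}\rangle}{2m^2},\qquad
\vartheta=0\ \mbox{ for }t\le t',
\label{shift}
\end{equation}
with $k$ and $m$ taken at zeroth order. This is a smoothed form of the
linearized eikonal equation. We shift the gauge condition along with the
wave:
\begin{equation}
Y=\rho\,\big(F[G]-F[G_*]-\vartheta[V]\,\dot F\big),\qquad
\dot F=\ell^{-1}\partial_\alpha F[G_*] .
\label{Y}
\end{equation}
Again $Y^u=0$ on the branes. The function $F$ vanishes on $(\bar g,r,0)$ when
$f=u$, and its flat linearization vanishes on the TT wave. So in an
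orthonormal frame $F[G_*]=O(\ell)$ and $\dot F=O(1)$.

\medskip\noindent{\bf Linear estimate.}
The linearization of ${\sf M}(\cE-\cE_*-\cG(Y))$ at $V=0$ is
\[
{\bf P}V=\cP V+{\sf M}\cG(\rho\vartheta[V]\dot F),\qquad
\cP V={\sf M}\big(D\cE\cdot V-\cG(\rho\,DF\cdot V)\big).
\]

\begin{lemma}\label{linear}
Let $q\ge5$, and let $\ell$ be small. Suppose that $\delta\sa^{u\mu}=0$ on
the branes and $\|\delta\sa\|_q\le\ell^{c}$ with $c$ large enough. If
$y\in H^q$ vanishes for $t\le t'$, then
${\bf P}V+\delta\sa^{AB}\bn_A\bn_BV=y$ has a unique solution which obeys the
boundary conditions and vanishes for $t\le t'$. It satisfies
$\|V\|_{q+1}\le C\ell^{-c}\|y\|_q$.
\end{lemma}

\pf For fixed $\ell$ this is a wave system with Neumann and Dirichlet
conditions and a causal lower order term. No corner conditions arise, so
existence is standard. Only the dependence on $\ell$ is at issue. Until
Step~5 we take $\delta\sa=0$.

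{\it Step 1: the form of $\cP$.} Because $F[G_*]$ and $\cE_*$ are $O(\ell)$,
the operators $\cP$ and $D\cN(Z_*)$ differ by a first order operator with
bounded coefficients. The operator $\ell^2D\cN(Z_*)$ is built from $\ell\bn$
and $\partial_u$. Its coefficients are smooth covariant functions of the
corresponding derivatives of $Z_*$, of $f'$, and of $\ell^2$ times the
curvature of $\bar g$. At order $\ell^0$ they are given by (\ref{diag}). At
order $\ell$ they are linear in $\bn\bar\phi$ or in $H$ and its
$(u,\alpha)$-derivatives. Hence, with $\bn$ now denoting $x$-derivatives,
\begin{equation}
\cP=\cP_0+\ell^{-1}(\cC+\cQ)+O(1)\bn+O(\ell^{-1})\partial_u+O(1),\qquad
\cP_0=g_*^{\mu\nu}\bn_\mu\bn_\nu
+4\ell^{-2}(\rho_*^3\partial_u^2+d\,r^2\partial_u).
\label{form}
\end{equation}
The matrix $\cC$ does not oscillate and is linear in $\bn\bar\phi$. By
counting indices, it only couples $b$ to $(h,\sigma)$ and conversely. The
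matrix $\cQ$ is linear in $H$.

We need $\cQ$ only on $V_0$. There it is the second variation of $\ell^2\cN$
in the directions $V_0$ and $H$. A constant $V_0$ leads to another flat-brane
background, so we may compute it by varying (\ref{diag}):
$\cQ V_0=(k^\mu k^\nu\langle h_{\mu\nu}\rangle
+\langle\sigma\rangle\partial_\phi\cL)H$. Differentiating
$(\cL+m^2)\psi=0$ with respect to $\phi$, we get
\begin{equation}
\cQ V_0=-2m^2s(V)\,H-\langle\sigma\rangle(\cL+m^2)\partial_\phi H
+O(\ell)V_0 .
\label{Q}
\end{equation}

{\it Step 2: removing $\cQ$.} In the spirit of Alinhac's good
unknown~\cite{Alinhac}, write
\[
V=\tilde V+\vartheta X+\ell\,\sigma_\Lambda\partial_\phi H,\qquad
\sigma_\Lambda=\Lambda\langle\tilde\sigma\rangle .
\]
The last term has zero $u$-average and no $\sigma$ component. So this defines
$\tilde V$, and $\partial_t\vartheta=\Lambda s(\tilde V)$. The field
$\tilde V$ obeys the same boundary conditions as $V$. Put
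\[
I(V)=\|\bn V\|^2+\ell^{-2}\|\partial_uV\|^2+\|V\|^2,\qquad
\hat I=I(\tilde V)+\|L\vartheta\|^2+\|\vartheta\|^2 .
\]
Call a quantity {\it controlled} if its norm on each slice is at most
$C(\hat I^{1/2}+\|y\|+\ell\|\partial_t^2\sigma_\Lambda\|)$. By (\ref{gain}),
$\nabla^{\le2}\vartheta$ is controlled. By the Poincar\'e inequality in $u$,
so is $\ell^{-1}(\tilde V-\tilde V_0)$. The spectral theorem and elliptic
regularity on $\Sigma$ give, for spatial derivatives $\partial$,
\begin{equation}
\|(1-\Lambda)z\|\le C\ell\|\partial z\|,\quad
\|\ell\Lambda\partial z\|+\|\ell\partial\Lambda z\|\le C\|z\|,\quad
\|[L,\Lambda]z\|\le C\|\partial^{\le1}z\| .
\label{moll}
\end{equation}
The last bound follows from
$[L,\Lambda]=\ell^2\Lambda[L,\Delta_{\hat g(t_0)}]\Lambda$.

Since $X$ generates a constant shift of $\alpha$, we have
$D\cE\cdot X=\ell^{-1}\partial_\alpha\cE_*=O(1)$ and $DF\cdot X=\dot F$.
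Therefore $\vartheta\cP X+{\sf M}\cG(\rho\vartheta\dot F)$ is
$O(1)\nabla^{\le1}\vartheta$. In $[\cP,\vartheta]X$, the only large term is
$2\ell^{-1}(k\cdot\nabla\vartheta)\partial_\alpha^2H$. Thus, up to controlled
terms,
\begin{eqnarray*}
\cP(\vartheta X)+{\sf M}\cG(\rho\vartheta\dot F)
&\simeq&2\ell^{-1}m^2\big(\Lambda s(\tilde V)\big)H,\\
\cP(\ell\sigma_\Lambda\partial_\phi H)
&\simeq&\ell^{-1}\sigma_\Lambda(\cL+m^2)\partial_\phi H .
\end{eqnarray*}
By (\ref{Q}) and (\ref{moll}), these cancel $\ell^{-1}\cQ\tilde V_0$ up to
controlled terms. We conclude that
\begin{equation}
\cP_0\tilde V+\ell^{-1}\cC\tilde V_0\quad\mbox{is controlled.}
\label{red}
\end{equation}

{\it Step 3: the phase.} The term $\cC\tilde V_0$ has no $h$ or $\sigma$
component. Divide these components of (\ref{red}) by
$-g_*^{tt}=m^2+O(\ell)$, and average over $u$ with weight $r^{d-3}$. After an
integration by parts, the $u$-derivatives leave
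$O(\ell^{-1})\partial_u\tilde V$. The second $x$-derivatives differ from $L$
by terms $O(\ell)\partial\bn\tilde V$, whose coefficients have bounded
gradients. Hence $Ls(\tilde V)$ and $L\langle\tilde\sigma\rangle$ have the
form $y_0+\ell\partial_iy^i$ with $y_0,y^i$ controlled.

By (\ref{moll}), $L\partial_t\vartheta$ and $L\sigma_\Lambda$ are then
controlled. The second fact, together with
$\ell\|\partial^2\sigma_\Lambda\|\le C\hat I^{1/2}$, gives
$\ell\|\partial_t^2\sigma_\Lambda\|\le C(\hat I^{1/2}+\|y\|)$ for small
$\ell$. So controlled quantities are bounded by $C(\hat I^{1/2}+\|y\|)$. The
first fact and (\ref{gain}) show that $\partial_tL\vartheta$ is controlled.

{\it Step 4: the energy.} Multiply (\ref{red}) by $r^{d-3}\bn_t\tilde V$,
contract indices with a fixed Riemannian metric on $M$, and integrate. With
this weight, the $u$-part of $\cP_0$ is in divergence form up to
$O(1)\partial_u$, and its boundary terms vanish. The gradients of $g_*$ and
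$\rho_*$ are bounded. The only term not directly bounded by
$C\int(\hat I+\|y\|^2)dt$ is
$\ell^{-1}\int r^{-3}\,\cC\tilde V_0\cdot\bn_t\tilde b$.

Integrate this term by parts in $t$, and use
$\ell^{-1}\|\tilde b\|\le CI(\tilde V)^{1/2}$ and
$\|\tilde V\|^2\le C\int\hat I\,dt$. It is then at most
$\epsilon\hat I+C_\epsilon\int\hat I\,dt$ for any $\epsilon>0$. Together with
Step~3, Gronwall's inequality gives $\hat I\le C\int\|y\|^2dt$. Hence
\begin{equation}
I(V)\le C\ell^{-2}\int\|y\|^2dt .
\label{base}
\end{equation}

{\it Step 5: derivatives.} Restore $\delta\sa$, treating it as part of the
source in (\ref{base}). For $1\le j\le q$, divide the equation by the
coefficient of $\partial_u^2$, apply $\bn^j$, and multiply back. This
preserves the boundary conditions and produces no commutator containing
$\partial_u^2$. Use the energy identity of Step~4 for $\bn^jV$, with
$\delta\sa$ kept in the principal part. The boundary terms still vanish,
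because $\delta\sa^{u\mu}=0$ there. The other terms are of four kinds.
\begin{itemize}
\item Terms with $j+1$ derivatives of $V$ and no $\delta\sa$. They are
$O(1)\bn^{j+1}V$ or $O(\ell^{-1})\partial_u\bn^jV$, and so are bounded by
$CI(\bn^jV)^{1/2}$.
\item Terms with fewer derivatives, including $\ell^{-1}(\cC+\cQ)\bn^jV$.
They are bounded by $\ell^{-c}$ times energies already estimated.
\item Terms in $\nabla^{\le j+1}\vartheta$. They obey the same bound, since
(\ref{shift}) gains one time derivative and $\Lambda$ gains two spatial
derivatives at the cost $\ell^{-2}$.
\item Commutators with $\delta\sa$. Their spacetime norm is at most
$C\ell^{-c}\|\delta\sa\|_q\|V\|_{q+1}$, since $H^{q-1}$ is an algebra.
\end{itemize}
Induction on $j$ bounds the $x$-derivatives, and the equation then gives the
remaining $u$-derivatives. We obtain
$\|V\|_{q+1}\le C\ell^{-c}(\|y\|_q+\|\delta\sa\|_q\|V\|_{q+1})$, and the last
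term is absorbed.\epf

\noindent{\bf Nonlinear problem.}
Let $q\ge6$, and let $\xi$ and $\zeta$ be cutoffs as in Lemma~\ref{formal}.
We solve the following system for $V$, vanishing for $t\le t'$, and for a
tensor $\tau$ supported in $W\times[0,1]$:
\begin{eqnarray}
\cE[G]-\cG(Y)&=&{\cal T}\equiv\cE_*-\zeta(1-\xi)\cE_*+\tau,\label{nl1}\\
\tau&=&-{\cal R}\big[\zeta\,\cE_*\cdot d\xi
+(\nabla^G-\nabla^{G_*})\cdot(\zeta\xi\cE_*+\tau)\big].\label{nl2}
\end{eqnarray}
The argument of ${\cal R}$ is supported in $W\times[0,1]$, as required.
Multiplied by ${\sf M}$, equation (\ref{nl1}) reads
\[
{\bf P}V+\big(\sa(Z)-\sa(Z_*)\big)^{AB}\bn_A\bn_BV
={\sf M}\big(\tau-\zeta(1-\xi)\cE_*\big)+\Phi ,
\]
where $\Phi$ is at least quadratic in $V$, $\vartheta$ and their first
derivatives. All coefficients and their derivatives are bounded by powers of
$\ell^{-1}$.

Let $\epsilon$ be the $H^q$ norm of $\zeta\cE_*$ on $t\ge t'$, so that
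$\epsilon\le C\ell^{K-c}$. Insert a given pair $(V,\tau)$ in $\sa(Z)$, in the
right side above and in the right side of (\ref{nl2}), and solve for a new
pair. Put $\delta=\|V\|_{q+1}+\|\tau\|_q$. By Lemmas~\ref{inv5} and
\ref{linear}, the new pair has size at most $\ell^{-c}(\epsilon+\delta^2)$.
The same lemmas with $q-1$ show that the map has Lipschitz constant at most
$\ell^{-c}(\epsilon+\delta)$ in $H^q\times H^{q-1}$. If $K$ is large compared
with $c$, the map preserves the ball $\delta\le2\ell^{-c}\epsilon$ and is a
contraction there. So it has a fixed point.

It remains to show that $Y=0$. Near $\cD$, we have
${\cal T}=\xi\cE_*+\tau$, and (\ref{nl2}) says that ${\cal T}$ is conserved
with respect to $G$. The divergence of (\ref{nl1}) is then a homogeneous wave
equation for $Y$. Its boundary conditions are found as in Ref.~\cite{FS}. We
already have $Y^u=0$ on the branes. There $\cE^{u\mu}[G]$ and $\cE_*^{u\mu}$
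vanish by the Codazzi equation, and $\tau^{u\mu}=0$. So (\ref{nl1}) gives
$\nabla^{(u}Y^{\mu)}=0$, that is, $\partial_uY^\mu=0$.

Moreover $Y=0$ for $t\le t'$, and the light cones of $G$, projected to $M$,
tend uniformly to those of $g_0$. Finite propagation speed gives $Y=0$ on
$\cD\times[0,1]$. Since ${\cal T}=0$ there for $t\ge t''$, the metric $G$
solves (\ref{5D}). Using Sobolev embedding and choosing $K=p_*-2$ large, we
arrive at our main result.

\begin{theorem}\label{main}
For all integers $N,q\ge2$ there is an integer $p_*$ with the following
property. Let $(g_0,\phi_0,\theta_0,A_0)$ be a smooth solution of
(\ref{lead}) on $M$, for any level $n$, with $\phi_0>0$ nonresonant to order
$p_*$. Let $t_1$ and $\cD$ satisfy (a) or (b). Then:
\begin{itemize}
\item[(i)] It extends to a solution of order $p_*-2$ of the effective action
(\ref{Seff}) near $\cD\cap\{t\ge t'\}$, for some $t'<t_1$.
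\item[(ii)] For every such extension and all sufficiently small $\ell$, the
5-dimensional Einstein equations and both junction conditions have an exact
$C^q$ solution on $(\cD\cap\{t\ge t_1\})\times[0,1]$ with
\[
\|Z-Z_*\|_{C^q}\le\ell^N .
\]
\end{itemize}
In particular, the two brane metrics are uniformly within $O(\ell)$ of
$(1+\phi_0)g_0$ and $\phi_0g_0$.
\end{theorem}

The hypotheses are easy to meet with $A_0\neq0$. For flat homogeneous
universes, (\ref{lead}) reduces to ordinary differential equations, and one
can start $\phi_0$ at any nonresonant value. Taking $\Sigma$ to be a large
torus, case (b) then covers any bounded spatial region for as long as
$\phi_0$ stays nonresonant.

\section{Conclusion}

We have derived an effective action for the two-brane system with an excited
KK graviton, and proved that it approximates exact 5-dimensional solutions to
any prescribed order. The new term is of the same order as the Einstein term.
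By Theorem~\ref{main} and (\ref{trace}), there are exact vacuum solutions
whose brane geometry converges to a metric with $R\neq4\lambda$. No
correction which vanishes with $\ell$, such as the four-derivative terms of
Ref.~\cite{KS}, can turn the scalar-tensor theory (\ref{ST}) into a
description of this limit.

For cosmology, (\ref{lead}) contains a pressureless component supplied by
bulk gravity alone. Its energy density is positive in the Einstein frame, and
its coupling to the radion is fixed by $m_n(\phi)$. Its contribution to the
brane curvature (\ref{trace}) is negative, as for the negative energy dust
found on a single brane in Ref.~\cite{MSL}.

The theorem concerns one KK wave, vacuum branes and a fixed time interval on
which the 4-dimensional solution is smooth. It does not reach caustics or a
brane collision, and we have not optimized $p_*$. It also excludes crossings
of the resonances $m_j=p\,m_n$, where one expects energy to pass to other KK
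levels. Including this transfer, several waves, and matter on the branes are
the natural next steps.

\end{document}
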